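\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\def\phi{\varphi}
\def\tilde{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sHom}{\mathop{\mathcal{H}\! \mathit{om}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

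\title[Frobenius liftable plt surface singularities]{A short proof of the classification of Frobenius liftable plt surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami and Takamatsu proved that $F$-liftability and $F$-purity agree for plt surface singularities with reduced boundary, apart from the rational double point $E_8^1$ in characteristic five.
We give a short proof that needs neither computer algebra nor Hara's classification.
The exception occurs because a nontrivial unipotent $2\times 2$ matrix in characteristic five has no lift of order five modulo $25$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$.
A pair $(X,B)$ over $k$ is called \textit{$F$-liftable} when $X$, $B$, and the Frobenius morphism of $X$ can be lifted compatibly to $W_2(k)$ (Definition \ref{def:F-lift}).

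For smooth varieties, this property is governed by the Cartier operator \cite{DI87,MS87,AWZ21}.
Zdanowicz \cite{Zda18} studied it for singularities and found a computational test for hypersurfaces.
With the help of that test, Kawakami and Takamatsu obtained the following classification.

\begin{theo}[\textup{\cite[Theorem A]{KT24}}]\label{thm:main}
Let $(P\in X,B)$ be a plt surface singularity over $k$ with reduced boundary $B$.
The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $(P\in X,B)$ is $F$-liftable.
\item[\textup{(2)}] $(P\in X,B)$ is $F$-pure, and we are not in the case where $p=5$, $B=0$, and $P$ is a rational double point \textup{(}RDP\textup{)} of type $E_8^1$.
\end{enumerate}
\end{theo}

Away from RDPs, their proof combines Hara's classification of $F$-pure surface singularities \cite{Har98}, the $F$-liftability of strongly $F$-regular ones \cite{Kaw22}, and a toric structure theorem \cite{LN13}.
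For RDPs it applies Zdanowicz's test, and seven cases, including the exception, are decided by Macaulay2.
The purpose of this paper is to prove Theorem \ref{thm:main} without any of these ingredients.

\subsection{Outline of the proof}
On the minimal resolution, the exceptional curves and the boundary form either a chain or a star with three branches.
Let $d_1,d_2,d_3$ be the determinants of the branches.
We call the singularity \textit{tame} if the configuration is a chain or if
\[
\sum_{p\nmid d_i}\frac{1}{d_i}\geq 1,
\]
and \textit{wild} otherwise. There are three steps.
\begin{enumerate}
\item All tame singularities are $F$-liftable, by a single vanishing of $H^1$ (Proposition \ref{prop:tame}).
\item A wild $F$-pure singularity is an RDP, because the divisor of a Frobenius splitting has integer coefficients less than $p$ (Proposition \ref{prop:wild}).
\item The wild $F$-pure RDPs of type $D$ are lifted by one formula.
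Those of type $E$ with $p=2,3$ are quotients of the formal torus $\widehat{\mathbb{G}}_m^2$ by finite subgroups of $\SL_2(\Z_p)$, and they inherit its $F$-liftability.
The remaining one, $E_8^1$ with $p=5$, is a quotient by the map $(u,v)\mapsto (v,(1+v)/u)$ of order five. A Frobenius lift would lift the linear part of this map to a matrix of order five over $W_2(k)$, which is impossible.
\end{enumerate}

The classification results we use are the shape of the dual graphs of plt singularities and Artin's tables of equations and fundamental groups of RDPs. Both are stated in Section \ref{subsec:surfaces}.
No result of \cite{KT24} is assumed.

\subsection{Related work}
The criterion in Proposition \ref{prop:criterion} is a case of \cite[Theorem 3.3]{KT24}, which extends results of \cite[Appendix]{MS87} and \cite{AWZ21} to singular pairs.
We prove it by writing down the lifting as a subring of the Witt vectors, using Serre's map $(a,b)\mapsto a^{p-1}da+db$ \cite{Ser58}. This reverses the classical construction of a map to Witt vectors from a Frobenius lift.

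The closest predecessor of step (1) is the proof by Kawakami and Takamatsu that cusps are $F$-liftable \cite[Section 3]{KT26}. It also runs an induction over exceptional cycles for the Frobenius pullback of a logarithmic bundle. We work on an orbifold, so that a central curve with three neighbors is allowed. Residue sequences on such tame partial resolutions were used by Graf \cite{Gra21}.
The tame stars are exactly the strongly $F$-regular stars in Hara's list, and the statement of step (2) is due to him \cite{Har98}.

That the seven RDPs of type $E$ in step (3) have smooth universal covers is due to Artin \cite{Art77}.
Gonzalez-Hernandez \cite{GH26} found the six with $p=2,3$ on quotients of ordinary abelian surfaces, and he too recognizes them by their fundamental groups.
The map of order five is Lyness's \cite{Lyn42}.
The final matrix computation is the standard proof that $\mathrm{GL}_2(\Z/p^2)\to \mathrm{GL}_2(\Z/p)$ has no section for $p\geq 5$.

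\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
\item The letter $F$ denotes the absolute Frobenius morphism.
\item A \textit{singularity} $(P\in X,B)$ is a germ, in the \'etale topology, of a normal variety with a divisor at a closed point. We follow \cite{Kol13} for the terms \textit{canonical} and \textit{plt}.
\item A pair is \textit{log smooth} if its underlying scheme is regular and its boundary has simple normal crossings.
\item For a $k$-algebra $R$, the ring $W_2(R)$ is the set $R^2$ with operations
\begin{align*}
(a,b)+(a',b')&=\Bigl(a+a',\ b+b'-\sum_{0<j<p}\tfrac{1}{p}\tbinom{p}{j}a^j{a'}^{p-j}\Bigr),\\
(a,b)\cdot(a',b')&=(aa',\ a^pb'+{a'}^pb).
\end{align*}
In particular, $p\cdot(a,b)=(0,a^p)$.
\item The \textit{local fundamental group} of a singularity is the \'etale fundamental group of the punctured spectrum of its complete local ring.
\end{enumerate}

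\subsection{\texorpdfstring{$F$}{F}-singularities}

\begin{defn}\label{def:F-lift}
Let $X$ be a normal variety and $B$ a reduced divisor with components $B_r$.
\begin{enumerate}
\item The pair $(X,B)$ is \textit{$F$-pure} if $\sO_X\to F^e_*\sO_X((p^e-1)B)$ splits locally for every $e>0$. It is enough to check $e=1$, since splittings can be twisted and composed.
\item The pair $(X,B)$ is \textit{$F$-liftable} if there are flat $W_2(k)$-liftings $\tilde{B}_r\subset\tilde{X}$ of $B_r\subset X$ and a lifting $\tilde{F}\colon\tilde{X}\to\tilde{X}$ of $F$, compatible with the Frobenius of $W_2(k)$, such that $\tilde{F}^*\tilde{B}_r=p\tilde{B}_r$ over the log smooth locus.
\end{enumerate}
A singularity has one of these properties if some neighborhood of the point has it.
\end{defn}

\subsection{Surface singularities}\label{subsec:surfaces}

\begin{thm}[\textup{\cite[Sections 2.2 and 3.3]{Kol13}}]\label{thm:graphs}
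Let $(P\in X,B)$ be a plt surface singularity with $B$ reduced. Then $P$ is a rational singularity.
After shrinking, $X$ is affine, $(X,B)$ is log smooth outside $P$, and $B$ is zero or a smooth irreducible curve through $P$.
Let $\pi\colon Y\to X$ be the minimal resolution and put $D\coloneqq\Exc(\pi)+\pi_*^{-1}B$.
\begin{enumerate}
\item[\textup{(1)}] The divisor $K_Y$ is $\pi$-nef, and $K_Y+A=\pi^*K_X$ for an exceptional $\Q$-divisor $A$ with coefficients in $[0,1)$.
\item[\textup{(2)}] The pair $(Y,D)$ is log smooth, and all exceptional curves are isomorphic to $\PP^1$.
\item[\textup{(3)}] Either $D$ is a \textup{(}possibly empty\textup{)} chain, or $B=0$ and $D$ is a star: a central curve $E_0$ together with three disjoint chains, the branches, each attached to $E_0$ at one end.
\end{enumerate}
\end{thm}

Suppose that $D$ is a star, and let $E_i$ be the curve of the $i$-th branch that meets $E_0$.
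List the curves of this branch in order as $\Gamma_1=E_i,\Gamma_2,\ldots,\Gamma_r$, and define
\[
e_0=0,\qquad e_1=1,\qquad e_{j+1}=-(\Gamma_j^2)\,e_j-e_{j-1}.
\]
This sequence is strictly increasing, and $d_i\coloneqq e_{r+1}$ is the \textit{determinant} of the branch.
Put $\Theta_i\coloneqq\sum_j(1-e_j/d_i)\Gamma_j$. By adjunction,
\begin{equation}\label{eq:Theta}
(K_Y+E_0+\Theta_i)\cdot\Gamma_j=0\ \text{ for all $j$},\qquad
\operatorname{coeff}_{E_i}\Theta_i=1-\frac{1}{d_i}.
\end{equation}

\begin{defn}
The singularity is \textit{wild} if $D$ is a star and $\sum_{p\nmid d_i}1/d_i<1$. Otherwise it is \textit{tame}.
\end{defn}

The RDPs $D_n$, $E_6$, $E_7$, $E_8$ have determinants $(2,2,n-2)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
Hence the wild RDPs are those of types $D$ and $E$ for $p=2$, of type $E$ for $p=3$, and of type $E_8$ for $p=5$.
The next statement is read off from Artin's tables, with $F$-purity tested by Fedder's criterion \cite{Fed83}. See also \cite[Table 1]{LMM21} for (1) and the tables in \cite[Section 2.3]{GH26} for (2).

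\begin{thm}[\textup{\cite{Art77}}]\label{thm:Artin}\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Up to isomorphism of complete local rings, a wild $F$-pure RDP is either one of
\[
z^2+x^2y+xy^n+xyz=0,\qquad z^2+x^2y+y^nz+xyz=0
\]
with $p=2$ and $n\geq 2$ \textup{(}types $D_{2n}^{n-1}$ and $D_{2n+1}^{n-1}$\textup{)}, or one of the seven below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccc|ccc|c|}
\hline
p&2&2&2&3&3&3&5\\ \hline
\textup{type}&E_6^1&E_7^3&E_8^4&E_6^1&E_7^1&E_8^2&E_8^1\\ \hline
\textup{group}&\Z/6&\Z/4&Q_{12}&\Z/3&\Z/6&T_{24}&\Z/5\\ \hline
\end{array}
\]
\item[\textup{(2)}] Each of these seven is the only RDP in its characteristic whose local fundamental group is the one shown. Here $Q_{12}$ is the binary dihedral group of order $12$ and $T_{24}$ is the binary tetrahedral group.
\end{enumerate}
\end{thm}

\section{\texorpdfstring{$F$}{F}-liftability and sections of the Cartier operator}

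\begin{conv}
In this section, $X=\Spec R$ is a normal affine surface, and $B$ is zero or a smooth prime divisor. We write $U$ for the log smooth locus of $(X,B)$.
Except in Proposition \ref{prop:criterion}, we also allow $R$ to be a two-dimensional complete normal local $k$-algebra with residue field $k$.
\end{conv}

Let $B^1_U$ and $Z^1_U(\log B)$ be the submodules of $F_*\Omega^1_U(\log B)$ formed by the locally exact and the closed forms.
The Cartier operator $C$ \cite[Theorem 7.2]{Kat70} gives exact sequences of vector bundles
\begin{gather}
0\to\sO_U\to F_*\sO_U\xrightarrow{d}B^1_U\to 0,\label{eq:B}\\
0\to B^1_U\to Z^1_U(\log B)\xrightarrow{C}\Omega^1_U(\log B)\to 0,\label{eq:C}
\end{gather}
which are compatible with \'etale base change.
The operator $C$ respects wedge products, and it satisfies $C(a^{p-1}da)=da$ and $C(da/a)=da/a$.

\begin{defn}
A \textit{Cartier section} of $(X,B)$ is a splitting $\xi\colon\Omega^1_U(\log B)\to Z^1_U(\log B)$ of \eqref{eq:C}.
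Linearity means here that $\xi(a\alpha)=a^p\xi(\alpha)$ as differential forms.
\end{defn}

\begin{lem}\label{lem:Witt}
Let $\xi$ be a Cartier section of $(X,B)$. Then $(X,B)$ is $F$-pure, and
\[
\tilde{R}_\xi\coloneqq\{(a,b)\in W_2(R)\mid \xi(da)=a^{p-1}da+db\}
\]
is a flat $W_2(k)$-algebra lifting $R$, on which $\phi(a,b)\coloneqq(a^p,b^p)$ is a lift of Frobenius.
\end{lem}
\begin{proof}
The map $\wedge^2\xi$ is a section of $C\colon F_*(\omega_U(B))\to\omega_U(B)$.
Applying $\sHom(-,\omega_U(B))$, we see that $\sO_U\to F_*\sO_U((p-1)B)$ splits. The splitting extends to $X$ by normality, so $(X,B)$ is $F$-pure.
It also splits \eqref{eq:B}, so $H^0(U,B^1_U)=dR$.

Regard the two sides of the equation defining $\tilde{R}_\xi$ as functions $s$ of $w=(a,b)$.
Both are additive, vanish on $W_2(k)$, and satisfy $s(ww')=a^ps(w')+{a'}^ps(w)$.
Thus $\tilde{R}_\xi$ is a $W_2(k)$-subalgebra.
For $a\in R$, the form $\xi(da)-a^{p-1}da$ is killed by $C$, so it lies in $dR$.
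Hence the first projection $\tilde{R}_\xi\to R$ is surjective, with kernel
\[
\{(0,b)\mid db=0\}=\{(0,c^p)\mid c\in R\}=p\tilde{R}_\xi.
\]
Since $p\cdot(a,b)=(0,a^p)$, this is also the kernel of multiplication by $p$, which proves flatness.
Finally, $\phi$ preserves $\tilde{R}_\xi$ because both sides of the equation vanish at $(a^p,b^p)$.
\end{proof}

\begin{prop}\label{prop:criterion}
The pair $(X,B)$ is $F$-liftable if and only if it has a Cartier section.
\end{prop}
\begin{proof}
Given a lifting $\tilde{F}$, take $\xi=p^{-1}\tilde{F}^*$ as in \cite{DI87}.
Explicitly, if $\tilde{F}^*\tilde{a}=\tilde{a}^p+pb$, then $\xi(da)=a^{p-1}da+db$.
If $\tilde{t}$ is a local equation of $\tilde{B}$, then $\tilde{F}^*\tilde{t}=\tilde{t}^p(1+ph)$ for some $h$, and $\xi(dt/t)=dt/t+dh$.
So $\xi$ is a Cartier section.

Conversely, let $\xi$ be a Cartier section. By Lemma \ref{lem:Witt}, only $B$ remains to be lifted.
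Let $I$ be its ideal and put $\tilde{I}\coloneqq\{(a,b)\in\tilde{R}_\xi\mid a,b\in I\}$.
Let $(a,b)\in\tilde{R}_\xi$ with $a\in I$.
On $U$ we have $da\in I\Omega^1_U(\log B)$, hence $\xi(da)\in I^p\Omega^1_U(\log B)\subset I\Omega^1_U$.
Therefore $d(b|_B)=0$. As $B$ is smooth, $b-c^p\in I$ for some $c\in R$, and then $(a,b-c^p)\in\tilde{I}$.
This shows that $\tilde{R}_\xi/\tilde{I}$ reduces to $R/I$ modulo $p$.
It is flat, because $p\cdot(a,b)\in\tilde{I}$ implies $a\in I$.

These constructions commute with localization.
On an affine open subset of $U$ where $I=(t)$, write $\xi(dt/t)=dt/t+dh$.
Then $\tilde{t}\coloneqq(t,t^ph)$ belongs to $\tilde{I}$, and it generates $\tilde{I}$ by the flatness just proved.
We have $\phi(\tilde{t})=(1,h^p)\cdot\tilde{t}^p$, where $(1,h^p)$ is a unit of $\tilde{R}_\xi$. This is the required compatibility.
\end{proof}

\begin{rem}\label{rem:completion}
Let $j\colon U\hookrightarrow X$ be the inclusion. A Cartier section is a right inverse of the map $j_*C$ of coherent sheaves.
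The formation of this map commutes with completion, and a map of finite modules over a Noetherian local ring has a right inverse if and only if its completion has one.
Thus $(X,B)$ is $F$-liftable near $P$ exactly when its completion at $P$ has a Cartier section.
\end{rem}

\section{\texorpdfstring{$F$}{F}-liftability of tame singularities}

In this section and the next, we keep the notation of Section \ref{subsec:surfaces}.

\begin{prop}\label{prop:tame}
Every tame singularity $(P\in X,B)$ is $F$-liftable.
\end{prop}
\begin{proof}
\textbf{Step 1: an orbifold model.}
If $D$ is a chain, put $\sY=Y'=Y$.
If $D$ is a star, let $Y\to Y'$ contract each branch with $p\nmid d_i$ to a point $Q_i$. This is possible since $P$ is rational.
We keep the names of divisors when passing to their images.

By \eqref{eq:Theta}, the pair $(Y',E_0)$ is plt at $Q_i$, and $K_{Y'}+E_0$ has index $d_i$ there.
Let $V_i$ be the index one cover of a neighborhood of $Q_i$. It is \'etale away from $Q_i$, since $p\nmid d_i$.
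Together with the preimage of $E_0$, it is a plt pair with Cartier log canonical divisor \cite[Proposition 2.50]{Kol13}. Such a pair is canonical, and hence log smooth along its boundary \cite[Theorem 2.29]{Kol13}.
Replacing these neighborhoods by the quotient stacks $[V_i/\mu_{d_i}]$, we obtain a smooth Deligne--Mumford stack $\rho\colon\sY\to Y'$ on which $D$ has simple normal crossings.
The stabilizers have order prime to $p$, so $\rho_*$ is exact on coherent sheaves and preserves their cohomology.

In both cases, every exceptional curve $\Gamma\subset\sY$ satisfies
\begin{equation}\label{eq:antinef}
(K_{\sY}+D)\cdot\Gamma\leq 0.
\end{equation}
Indeed, for the center of a star, the left-hand side is $1-\sum_{p\nmid d_i}1/d_i$ by \eqref{eq:Theta}. Every other $\Gamma$ is a projective line with at most two neighbors in $D$.

\textbf{Step 2: a vanishing.}
Let $T$ be the dual of $\Omega^1_{\sY}(\log D)$. We claim that
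\begin{equation}\label{eq:vanishing}
H^1(\sY,F^*T)=0.
\end{equation}
By the theorem on formal functions for $\rho_*F^*T$, it is enough to show that $H^1(Z,F^*T|_Z)=0$ for every effective exceptional $\Z$-divisor $Z$ on $\sY$.
We use induction on the sum of the coefficients of $Z$.

Let $Z\neq0$, and write $Z-A=M-N$ with $M,N$ effective and without common components.
The coefficients of $A$ lie in $[0,1)$, so $\Supp M=\Supp Z$. By negative definiteness,
\[
(K_{\sY}+Z)\cdot M=M^2-M\cdot N<0.
\]
Choose a component $\Gamma$ of $Z$ with $(K_{\sY}+Z)\cdot\Gamma<0$.
The kernel of $\sO_Z\to\sO_{Z-\Gamma}$ is $L\coloneqq\sO_\Gamma(\Gamma-Z)$, and adjunction gives $\deg L>\deg\omega_\Gamma$.
The residue sequence
\[
0\to\sO_\Gamma(K_{\sY}+D)\to\Omega^1_{\sY}(\log D)|_\Gamma\to\sO_\Gamma\to0
\]
shows that $F^*T\otimes L$ is an extension of $L\otimes\sO_\Gamma(-p(K_{\sY}+D))$ by $L$.
By \eqref{eq:antinef}, both line bundles have degree greater than $\deg\omega_\Gamma$.

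Any such line bundle has $H^1=0$. Indeed, $\deg\omega_\Gamma=-2+\sum_{Q_i\in\Gamma}(1-1/d_i)$, and $\rho_*$ lowers the degree by at most $1-1/d_i$ at each $Q_i$. So the pushforward to $\PP^1$ has degree greater than $-2$.
Thus $H^1(\Gamma,F^*T\otimes L)=0$, which completes the induction.

\textbf{Step 3: splitting the Cartier sequence.}
The sequences \eqref{eq:B} and \eqref{eq:C} are defined on $(\sY,D)$ through \'etale charts.
The extension class of \eqref{eq:C} lies in $H^1(\sY,T\otimes B^1_{\sY})$.
By \eqref{eq:B} and the projection formula, there is an exact sequence
\[
H^1(\sY,F^*T)\to H^1(\sY,T\otimes B^1_{\sY})\to H^2(\sY,T).
\]
The first group is zero by \eqref{eq:vanishing}. The last is zero because $X$ is affine and the fibers of $Y'\to X$ have dimension at most one.
Hence \eqref{eq:C} splits on $\sY$.
Restricting to the log smooth locus of $(X,B)$ gives a Cartier section, and Proposition \ref{prop:criterion} applies.
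\end{proof}

\section{\texorpdfstring{$F$}{F}-liftability of wild singularities}

\subsection{Reduction to RDPs}

\begin{prop}[\textup{cf.~\cite{Har98}}]\label{prop:wild}
A wild $F$-pure singularity is an RDP.
\end{prop}
\begin{proof}
After shrinking $X$, choose a splitting $\sigma\colon F_*\sO_X\to\sO_X$.
By duality, $\sigma$ defines a rational section of $\sHom(F_*\sO_Y,\sO_Y)\cong F_*(\omega_Y^{1-p})$. Let $\Delta\sim(1-p)K_Y$ be its divisor.
Since $\pi_*\Delta\geq0$ and $-\Delta$ is $\pi$-nef, the negativity lemma gives $\Delta\geq0$. Thus $\sigma$ is regular on $Y$.

Let $c,c_1,c_2,c_3\in\Z_{\geq0}$ be the coefficients of $E_0,E_1,E_2,E_3$ in $\Delta$.
We have $c\leq p-1$, as otherwise $\sigma(1)=1$ would vanish along $E_0$.
For a curve $\Gamma$ in the $i$-th branch, \eqref{eq:Theta} yields
\[
\bigl(\Delta-c(E_0+\Theta_i)\bigr)\cdot\Gamma=-(p-1-c)K_Y\cdot\Gamma\leq0.
\]
The divisor in parentheses has nonnegative coefficients outside the branch, so it is effective by the negativity lemma.
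Hence $c_i\geq c(1-1/d_i)$. Since $c_i$ is an integer, $c_i\geq c-\lfloor c/d_i\rfloor$.
On the central curve, we obtain
\[
0=\bigl((p-1)K_Y+\Delta\bigr)\cdot E_0\geq c\,(K_Y+E_0)\cdot E_0+\sum_{i=1}^3c_i\geq c-\sum_{i=1}^3\Bigl\lfloor\frac{c}{d_i}\Bigr\rfloor.
\]
If $p\mid d_i$, then $\lfloor c/d_i\rfloor=0$ because $c<p$.
Therefore $c\leq c\sum_{p\nmid d_i}1/d_i$, and wildness forces $c=0$.

Now let $\Gamma$ be any exceptional curve not contained in $\Supp\Delta$.
The numbers $(p-1)K_Y\cdot\Gamma$ and $\Delta\cdot\Gamma$ are nonnegative with sum zero, so both vanish. In particular, no neighbor of $\Gamma$ lies in $\Supp\Delta$.
Starting from $E_0$, we find that $K_Y\cdot\Gamma=0$ for all exceptional curves. Thus $P$ is an RDP.
\end{proof}

\subsection{RDPs of type \texorpdfstring{$D$}{D}}

\begin{prop}\label{prop:D}
For $p=2$ and $n\geq2$, the RDPs $D_{2n}^{n-1}$ and $D_{2n+1}^{n-1}$ are $F$-liftable.
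\end{prop}
\begin{proof}
By Remark \ref{rem:completion}, we may use the equations of Theorem \ref{thm:Artin}.
Substitute $z\mapsto z+x+y^{n-1}$ in the first and $(x,z)\mapsto(x+y^{n-1},z+x)$ in the second.
They become the reduction modulo $2$ of
\[
f\coloneqq xyz-(x+z)^2-y^m\in W_2(k)[x,y,z],
\]
with $m=2n-2$ and $m=2n-1$, respectively.
Lift Frobenius to $W_2(k)[x,y,z]$ by
\[
\phi(x)=x^2+2y^{m-2},\qquad\phi(y)=y^2,\qquad\phi(z)=z^2+2y^{m-2}.
\]
Since $4=0$, we have
\begin{align*}
\phi(f)&=(xyz)^2+2y^m(x+z)^2-(x+z)^4-y^{2m}\\
&=(xyz)^2-\bigl((x+z)^2+y^m\bigr)^2\in(f).
\end{align*}
So $\phi$ descends to the flat lifting $W_2(k)[x,y,z]/(f)$.
\end{proof}

\subsection{RDPs of type \texorpdfstring{$E$}{E}}

\begin{lem}\label{lem:quotient}
Let $S=k[[u-\lambda,v-\lambda]]$ with $\lambda\in k^\times$, and let $V$ be its punctured spectrum.
Let $G\neq1$ be a finite group of $k$-automorphisms of $S$ that acts freely on $V$ and fixes $\theta\coloneqq du/u\wedge dv/v$.
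\begin{enumerate}
\item[\textup{(1)}] The ring $S^G$ is an RDP with local fundamental group $G$.
\item[\textup{(2)}] It has a Cartier section if and only if $S$ has a $G$-equivariant Cartier section.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $S^G$ is normal, and $V$ is an \'etale $G$-torsor over its punctured spectrum $U$.
By purity of the branch locus, $\pi_1(U)=G$ and $S^G$ is not regular.
Assertion (2) follows by Galois descent, since maps of vector bundles extend uniquely from $V$ to $\Spec S$.

The form $\theta$ descends to a generator of $\omega_U$, so $S^G$ is Gorenstein. It remains to prove that $H\coloneqq H^1(W,\sO_W)$ is zero for a resolution $W\to\Spec S^G$.
Since $C\theta=\theta$, the map $a\mapsto C(a\theta)/\theta$ is a Frobenius splitting of $U$. Hence $F$ is injective on $H^1(U,\sO_U)$.
The finite-dimensional space $H$ embeds into $H^1(U,\sO_U)$, by the dual form of Grauert--Riemenschneider vanishing for surfaces \cite[Section 2]{Lip78}.
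So $F$ is bijective on $H$. It follows that $H$ has a basis of $F$-fixed vectors and that $F-1$ is surjective on $H$.

Suppose that $H\neq0$. As $H^2(W,\sO_W)=0$, the Artin--Schreier sequence gives
\[
H^1_{\textup{\'et}}(W,\Z/p)\neq0\quad\text{and}\quad H^2_{\textup{\'et}}(W,\Z/p)=0.
\]
Thus there is a surjection $\pi_1(W)\to\Z/p$, and it lifts to a surjection onto $\Z/p^n$ for every $n$.
This is impossible, because $\pi_1(W)$ is a quotient of the finite group $\pi_1(U)$.
\end{proof}

\begin{prop}\label{prop:E}
For $p=2,3$, the RDPs in the table of Theorem \ref{thm:Artin} are $F$-liftable.
\end{prop}
\begin{proof}
Let $G$ be the group listed for the given RDP. We first embed it in $\SL_2(\Z_p)$.
The cyclic groups of orders $3$, $4$, and $6$ lie in $\SL_2(\Z)$.
The groups $Q_{12}$ and $T_{24}$ consist of elements of norm one in the quaternion algebras $(-1,-3)_\Q$ and $(-1,-1)_\Q$, which split over $\Q_2$ and $\Q_3$, respectively.
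This suffices, since a finite subgroup of $\SL_2(\Q_p)$ preserves a lattice.

The group $\SL_2(\Z_p)$ acts on $S=k[[u-1,v-1]]$, the completed group algebra of $\Z_p^2$, through its action on the exponents of the monomials $u^av^b$ with $a,b\in\Z_p$. This action fixes $\theta$.
An element $g\neq1$ of $G$ is semisimple of determinant one, so $\det(g-1)\neq0$.
Hence $(g-1)\Z_p^2\supset p^n\Z_p^2$ for some $n$, and $u^{p^n}=v^{p^n}=1$ on the fixed scheme of $g$.
So $G$ acts freely on $V$.
By Lemma \ref{lem:quotient} (1) and Theorem \ref{thm:Artin} (2), the ring $S^G$ is the given RDP.

Consider the Cartier section
\[
\xi\Bigl(a\frac{du}{u}+b\frac{dv}{v}\Bigr)\coloneqq a^p\frac{du}{u}+b^p\frac{dv}{v}\qquad(a,b\in S).
\]
It is $G$-equivariant, because $G$ acts on the basis $du/u,\ dv/v$ by matrices with entries in $\mathbb{F}_p$.
Lemma \ref{lem:quotient} (2) and Remark \ref{rem:completion} finish the proof.
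\end{proof}

\begin{prop}\label{prop:E8}
For $p=5$, the RDP $E_8^1$ is not $F$-liftable.
\end{prop}
\begin{proof}
Let $S=k[[u-3,v-3]]$, with maximal ideal $\mathfrak{m}$.
Since $3^2=1+3$ in $k$, the formulas $g(u)=v$ and $g(v)=(1+v)/u$ define an automorphism of $S$.
It fixes $\theta$, and it has order five:
\[
u\longmapsto v\longmapsto\frac{1+v}{u}\longmapsto\frac{1+u+v}{uv}\longmapsto\frac{1+u}{v}\longmapsto u.
\]
Its fixed scheme is given by $u=v$ and $0=u^2-u-1=(u-3)^2$, so $G\coloneqq\langle g\rangle$ acts freely on $V$.
By Lemma \ref{lem:quotient} (1) and Theorem \ref{thm:Artin} (2), the ring $S^G$ is of type $E_8^1$.

Suppose that $E_8^1$ is $F$-liftable.
By Remark \ref{rem:completion} and Lemma \ref{lem:quotient} (2), the ring $S$ has a $G$-equivariant Cartier section $\xi$.
Then the natural action of $G$ on $W_2(S)$ preserves the subring $\tilde{S}_\xi$ of Lemma \ref{lem:Witt}, as well as its ideal
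\[
J\coloneqq\ker\bigl(\tilde{S}_\xi\hookrightarrow W_2(S)\to W_2(S/\mathfrak{m})=W_2(k)\bigr).
\]
Being a flat lifting of $S$, the ring $\tilde{S}_\xi$ is a power series ring over $W_2(k)$ in two variables, which can be chosen in $J$.
So $J/J^2$ is a free $W_2(k)$-module of rank two that lifts the representation $\mathfrak{m}/\mathfrak{m}^2$ of $G$.

Let $1+N$ be the matrix of $g$ on $J/J^2$.
Modulo $5$, the matrix $N$ is nilpotent because $g^5=1$, and it is nonzero because $g(u-3)=v-3$.
As $N$ has size two, $N^2$ is divisible by $5$. Hence $5N^2=N^4=0$, while $5N\neq0$.
We arrive at the contradiction
\[
1=(1+N)^5=1+5N+10N^2+10N^3+5N^4+N^5=1+5N.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Shrink $X$ as in Theorem \ref{thm:graphs}.
If the singularity is $F$-liftable, then it is $F$-pure by Proposition \ref{prop:criterion} and Lemma \ref{lem:Witt}, and it is not the excluded RDP by Proposition \ref{prop:E8}.

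Conversely, assume (2).
If the singularity is tame, it is $F$-liftable by Proposition \ref{prop:tame}.
If it is wild, it is an RDP by Proposition \ref{prop:wild}, and so it appears in Theorem \ref{thm:Artin} (1).
Every RDP listed there, other than $E_8^1$ with $p=5$, is $F$-liftable by Proposition \ref{prop:D} or Proposition \ref{prop:E}.
\end{proof}

\end{document}
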